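\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf
Adaptive Cox representations and the classical simulation of lossy Gaussian boson sampling beyond constant depth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent In Gaussian boson sampling, $m$ squeezed modes pass through an interferometer and the photons in each output mode are counted. Assume that all squeezing parameters lie in a fixed compact subset of $(0,\infty)$, and that each layer of the interferometer loses a fixed, arbitrarily small fraction of the photons. We prove that there is a constant $d_0$ such that every interferometer of depth at least $d_0$ can be simulated classically, to total variation error $\varepsilon$, in time polynomial in $m/\varepsilon$. Nothing is assumed about the gates or their geometry. More generally, if each output mode is correlated with at most $\Delta$ others, an overall transmission below $c(\log\Delta)^{-14}$ suffices. The photon counts form a hafnian point process whose covariance is indefinite, so it does not come from a Gaussian field. Our sampler represents only a part of the covariance by a Gaussian field. This field lives on the modes where photons have already been found, and it is updated exactly as the sample grows.

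}

\section{Introduction}

\subsection{Gaussian boson sampling with loss}

Let $a_1,\dots,a_m$ be the annihilation operators in the symmetric Fock space over $\C^m$. A mean-zero quasi-free (Gaussian) state is determined by the matrices $N_{il}=\langle a_l^*a_i\rangle$ and $M_{il}=\langle a_ia_l\rangle$. We denote by $P$ the joint distribution of the photon numbers $a_i^*a_i$. It is a probability measure on $\mathbb N_0^m$ whose values are given by hafnians. {\it Gaussian boson sampling\/} is the task of drawing a sample from $P$, see \cite{Hamilton,Kruse}. It is one of the main proposals for demonstrating a quantum computational advantage.

Fix $0<r_-\le r_+$. Suppose that squeezed vacua with parameters $r_1,\dots,r_m\in[r_-,r_+]$ enter an interferometer with unitary matrix $U$, and that each photon survives with probability $\eta$. Then
\begin{equation}\label{model}
N=\eta\,U\operatorname{diag}(\sinh^2r_i)\,U^*,\qquad
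M=\eta\,U\operatorname{diag}(\sinh r_i\cosh r_i)\,U^T.
\end{equation}
The number $\eta$ is called the {\it transmission}. We say that $U$ has {\it depth\/} $d$ if it is a product of $d$ layers, each consisting of gates on disjoint sets of at most two modes. Any two modes may be coupled. If each layer transmits a photon with probability $\lambda<1$, then $\eta\le\lambda^d$.

How much loss makes boson sampling classically easy is a long-standing question, see \cite{AB}. For an arbitrary interferometer, efficient samplers are known when roughly the square root of the number of input photons survive: see \cite{OB,GRS} for single photons and \cite{Qi,OLAFJ} for squeezed inputs. Lim \cite{Lim1} has recently gone beyond the square-root range for squeezed inputs.

For {\it Haar-random\/} interferometers, polynomial-time samplers are now available at every fixed $\eta<1$, by the work of Go and Jeong \cite{GJ} for single photons, and of Lim \cite{Lim2} and Angrisani and Mhiri \cite{AM}. The paper \cite{AM} also gives a quasipolynomial algorithm under a flatness assumption, and a polynomial one for certain circuits of logarithmic depth.

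In terms of depth, the square-root results cover $d\ge C(\lambda)\log m$. Shallower circuits have been treated by tensor networks when the gates are local on a line \cite{GRS}. For single photons, Oh \cite{Oh} treated them by percolation, provided that $\eta$ is below the inverse square of the size of a light cone. Since a light cone may contain $2^d$ modes, the latter condition requires a large loss in each layer.

This leaves the following problem. {\it For a small fixed loss per layer, can a suitably designed circuit with non-local gates escape efficient classical simulation at some large, but sublogarithmic, depth?} Architectures of low depth and high connectivity have been proposed precisely in order to reduce loss, see \cite{Deshpande}.

\subsection{Aim of the paper}

Our aim is to answer this question in the negative for the states \eqref{model}. We construct a sampler with error $\varepsilon$ and running time polynomial in $m/\varepsilon$ that works in each of the following cases (Theorem~\ref{gbs}):
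\begin{itemize}
\item $U$ is any circuit of depth $d\ge d_0(\lambda,r_-,r_+)$ and $\eta\le\lambda^d$;
\item $U$ is any circuit of depth $d$ and $\eta\le c\,d^{-14}$;
\item $U$ is any unitary matrix and $\eta\le c\,(\log m)^{-14}$.
\end{itemize}
Here $c>0$ depends only on $r_\pm$. In the first two cases the condition does not involve $m$, so at a fixed depth a constant fraction of the photons survives. The first case is an optical counterpart of the theorem of Rajakumar, Watson and Liu \cite{RWL} on noisy commuting qubit circuits.

The sampler errs only by declaring a failure, so its error on a given circuit can be estimated by running it. We also obtain a by-product for Haar-random $U$ and a small constant $\eta$: polynomial time suffices for the error $e^{-m}$ (Proposition~\ref{haar}).

We take our starting idea from Alshehri and Lytvynov \cite{AL}. They realize a hafnian Cox process as the particle density of the operators $a^-(x)+\Phi(x)$, where $\Phi$ is a complex Gaussian field. Given the field, the particles are independent.

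Several other ingredients have earlier sources. Classical Gaussian states are sampled through their Gaussian field in \cite{RRC}. A fixed classical field is split off a nonclassical state in \cite{Quesada,OLAFJ}. Decoupling an interaction of small operator norm by a Gaussian field is used in \cite{BB} for spin systems and in \cite{Barvinok} for permanents. Hafnians of sparse matrices are computed by dynamic programming in \cite{OLFJ}. Our counting argument combines a lemma of Bilu and Linial \cite{BL} with the idea of graph containers \cite{KW}. As far as we know, the exact updating of the field during sampling and the counting argument of Section~\ref{s:obs} are new.

\subsection{Organization of the paper}

The covariance associated with \eqref{model} has negative eigenvalues for every $\eta>0$. However, the probability of an outcome involves a hafnian only over the occupied modes, and on a sparse set of modes most of the covariance is classical. We use this as follows:
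\begin{itemize}
\item We reveal the counts one mode at a time, and keep a Gaussian field on the occupied modes that accounts for their weak couplings.
\item Strong couplings, and all couplings of certain exceptional sets of modes, are kept inside a hafnian that is computed exactly.
\item We show that there are few possible exceptional sets, so that this hafnian is cheap with high probability.
\end{itemize}

Section~\ref{s:counts} collects the facts about photon counts that we need. In Section~\ref{s:field} we introduce the Gaussian field and show how to change its covariance. Section~\ref{s:obs} defines and counts the exceptional sets. In Section~\ref{s:reg} we prove that they do not percolate. The sampler is constructed in Section~\ref{s:sampler}, see Theorem~\ref{main}. Section~\ref{s:app} applies it to the states \eqref{model}.

Running time means the expected number of operations on real numbers. Arithmetic operations, comparisons, elementary functions, and draws of uniform or normal variables have unit cost.

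\section{Photon counts of quasi-free states}\label{s:counts}

We identify $\xi\in\C^m$ with a vector in $\R^{2m}$. Thus each {\it mode\/} $i\in\{1,\dots,m\}$ has two real {\it coordinates}. A real symmetric $2m\times2m$ matrix $Q$ consists of $2\times2$ blocks $Q_{il}$. For a set $T$ of modes, $Q_T$ is obtained from $Q$ by replacing all blocks outside $T\times T$ with zero.

For a polynomial $f$ on $\R^{2m}$, put
$$\mathcal L_Q:=\frac12\sum_{x,x'=1}^{2m}Q_{xx'}\partial_x\partial_{x'},\qquad \E_Qf:=(e^{\mathcal L_Q}f)(0).$$
The functional $\E_Q$ obeys Wick's formula. If $Q\ge0$, it is the expectation under the centred Gaussian measure $g_Q$ with covariance $Q$. Define
$$N(Q)_{il}:=\E_Q(\xi_i\bar\xi_l),\qquad M(Q)_{il}:=\E_Q(\xi_i\xi_l).$$
The map $Q\mapsto N(Q)$ preserves order and $N(I)=2I$. For $u\in\C^m$, the quadratic form of $Q$ at $u$ equals $\frac12u^*N(Q)u+\frac12\Re(u^*M(Q)\bar u)$. Hence
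\begin{equation}\label{norms}
\|N(Q)\|\le2\|Q\|\le\|N(Q)\|+\|M(Q)\|.
\end{equation}

\begin{lemma}\label{pos}
If $N(Q)$ is positive definite and $f\ne0$ is a holomorphic polynomial, then $e^{\mathcal L_Q}|f|^2>0$ everywhere.
\end{lemma}

\begin{proof}
In complex derivatives, $\mathcal L_Q=\mathcal M+\overline{\mathcal M}+\sum N(Q)_{il}\partial_i\bar\partial_l$, where $\mathcal M=\frac12\sum M(Q)_{il}\partial_i\partial_l$. Therefore
$$(e^{\mathcal L_Q}|f|^2)(y)=\E\,\big|(e^{\mathcal M}f)(y+G)\big|^2,$$
where $G$ is a proper complex Gaussian vector with covariance $N(Q)$. The polynomial $e^{\mathcal M}f$ is nonzero and $G$ has a density.
\end{proof}

The {\it normal covariance\/} of a mean-zero quasi-free state is the real symmetric matrix $\Sigma$ with $N(\Sigma)=N$ and $M(\Sigma)=M$. In this notation, the hafnian formula of \cite{Hamilton,Kruse} reads
\begin{equation}\label{haf}
P(n)=\frac{\E_{\Sigma(I+2\Sigma)^{-1}}|\xi^n|^2}{n!\,\sqrt{\det(I+2\Sigma)}},\qquad n\in\mathbb N_0^m,
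\end{equation}
where $\xi^n=\prod\xi_i^{n_i}$ and $n!=\prod n_i!$. From now on we assume that
\begin{equation}\label{standing}
\|\Sigma\|\le\sigma,\qquad N(\Sigma)\ge\delta\sigma I,\qquad 0<\delta\le1,\qquad 0<\sigma\le\delta/96.
\end{equation}

Let $\Pi_j$ be the projection onto the coordinates of the first $j$ modes, and put
$$\Sigma^{(j)}:=\Sigma(I+2\Pi_j\Sigma)^{-1},\qquad z_j:=\det(I+2\Pi_j\Sigma)^{-1/2},\qquad 0\le j\le m.$$
The Neumann series shows that $\Sigma^{(j)}$ is symmetric and gives the first estimate below. The second follows from $\Sigma^{(j)}-\Sigma^{(j-1)}=-2\Sigma^{(j)}(\Pi_j-\Pi_{j-1})\Sigma^{(j-1)}$:
\begin{equation}\label{close}
\|\Sigma^{(j)}-\Sigma\|\le3\sigma^2,\qquad \operatorname{rank}(\Sigma^{(j)}-\Sigma^{(j-1)})\le2.
\end{equation}

\begin{lemma}\label{sum}
For every polynomial $f$ and $1\le j\le m$,
\begin{equation}\label{sumid}
z_{j-1}\E_{\Sigma^{(j-1)}}f=\sum_{k=0}^\infty\frac{z_j}{k!}\,\E_{\Sigma^{(j)}}\big(f\,|\xi_j|^{2k}\big).
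\end{equation}
Consequently, the first $j$ counts have the distribution $P_j(n)=z_j\E_{\Sigma^{(j)}}|\xi^n|^2/n!$, $n\in\mathbb N_0^j$.
\end{lemma}

\begin{proof}
If $\Sigma$ is positive definite, then $z_j\E_{\Sigma^{(j)}}f=\int f\,e^{-|\Pi_j\xi|^2}dg_\Sigma$, and \eqref{sumid} follows by dominated convergence.

Now let $\Sigma$ range over complex symmetric matrices of norm less than $1/8$. Then $\|\Sigma^{(j)}\|\le1/6$, so each pairing of two of the variables $\xi_i,\bar\xi_i$ has modulus at most $1/3$. By Wick's formula, the $k$th term of the series is bounded by $(2/3)^k$ times a polynomial in $k$, uniformly in $\Sigma$. Both sides of \eqref{sumid} are therefore analytic on this ball, and they agree on all of it. The last assertion follows from \eqref{haf} by summing over $n_m,\dots,n_{j+1}$.
\end{proof}

For a set $S$ of modes, we write $n(S):=\sum_{i\in S}n_i$.

\begin{lemma}\label{tail}
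For every $S$ and $\ell\ge0$, we have $P(n(S)\ge\ell)\le2^{|S|}(4\sigma)^\ell$.
\end{lemma}

\begin{proof}
The reduced state on $S$ is quasi-free, so \eqref{haf} applies to it. Put $A=\Sigma_S(I+2\Sigma_S)^{-1}$. We have the identity of power series
$$\sum_{n\in\mathbb N_0^S}t^{n(S)}\,\E_A|\xi^n|^2/n!=\det(I-2tA)^{-1/2}.$$
Indeed, it holds for $A\ge0$, and the coefficients are polynomials in $A$. The series converges at $t=1+1/(4\sigma)$, because $\|A\|\le\sigma/(1-2\sigma)$ and $\sigma<1/8$. For this $t$,
$$\E\,t^{n(S)}=\det\big(I-\Sigma_S/(2\sigma)\big)^{-1/2}\le2^{|S|}.$$
It remains to apply Markov's inequality.
\end{proof}

\section{A Gaussian field coupled to the counts}\label{s:field}

Set $\gamma:=\delta\sigma/16$. For $0\le C\le4\gamma I$ and $n\in\mathbb N_0^j$, define
$$p_j^C(n,y):=\frac{z_j}{n!}\big(e^{\mathcal L_{\Sigma^{(j)}-C}}|\xi^n|^2\big)(y),\qquad
\pi_{j,n}^C(dy):=\frac{p_j^C(n,y)}{P_j(n)}\,g_C(dy).$$
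By \eqref{norms}, \eqref{standing} and \eqref{close},
$$N(\Sigma^{(j)}-C)\ge(\delta\sigma-6\sigma^2-8\gamma)I>0.$$
Hence $p_j^C>0$ by Lemma~\ref{pos}. Since $e^{\mathcal L_D}$ is convolution with $g_D$ when $D\ge0$, we have
\begin{equation}\label{conv}
\int p_j^{C+D}(n,y+u)\,g_D(du)=p_j^C(n,y)
\end{equation}
whenever $C,D\ge0$ and $C+D\le4\gamma I$. As $p_j^0(n,0)=P_j(n)$, it follows that $\pi_{j,n}^C$ is a probability measure. We regard it as the law of a Gaussian field with covariance $C$, conditioned on the counts $n$.

\begin{proposition}\label{extend}
Let $C$ be supported on the first $j-1$ modes, let $n\in\mathbb N_0^{j-1}$, and let $y$ have the law $\pi_{j-1,n}^C$. Then the numbers
\begin{equation}\label{ratio}
p_j^C((n,k),y)\big/p_{j-1}^C(n,y),\qquad k\in\mathbb N_0,
\end{equation}
almost surely form a probability distribution. If $k$ is drawn from it, then $k$ has the law $P_j(n,k)/P_{j-1}(n)$, and the law of $y$ given $k$ is $\pi^C_{j,(n,k)}$.
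\end{proposition}

\begin{proof}
Almost surely $y_j=0$, and $\mathcal L_C$ does not act on $\xi_j$. So the first assertion is \eqref{sumid} with $f=(e^{-\mathcal L_C}|\xi^n|^2)(y+\cdot)$. The joint law of $(k,y)$ is $p_j^C((n,k),y)\,g_C(dy)/P_{j-1}(n)$, which gives the other two assertions.
\end{proof}

The next proposition allows us to choose $C$ after the counts have been seen.

\begin{proposition}\label{change}
Let $0\le C,C'\le2\gamma I$, and let $\Pi_V$ be the orthogonal projection onto the range $V$ of $C'-C$. Put $C'':=C+2\gamma\Pi_V$. Starting from $y$ with the law $\pi_{j,n}^C$, do the following.
\begin{itemize}
\item[(i)] Draw $u\in V$ with density proportional to $e^{-|u|^2/(4\gamma)}p_j^{C''}(n,y+u)$.
\item[(ii)] Draw $y'$ from the conditional law of $X'$ given $X'+X''=y+u$, where $X'$ and $X''$ are independent and have the laws $g_{C'}$ and $g_{C''-C'}$.
\end{itemize}
Then $y'$ has the law $\pi_{j,n}^{C'}$.
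\end{proposition}

\begin{proof}
Since $\|C'-C\|\le2\gamma$, we have $C'\le C''\le4\gamma I$. By \eqref{conv}, the pair $(y,u)$ has the law
$$P_j(n)^{-1}p_j^{C''}(n,y+u)\,g_C(dy)\,g_{2\gamma\Pi_V}(du).$$
Thus $y+u$ has the law $\pi_{j,n}^{C''}$. It follows that $(y',v)$, where $v=y+u-y'$, has the law
$$P_j(n)^{-1}p_j^{C''}(n,y'+v)\,g_{C'}(dy')\,g_{C''-C'}(dv).$$
Now integrate over $v$ and use \eqref{conv} again.
\end{proof}

\section{Weak couplings and obstructions}\label{s:obs}

Distinct modes $i,l$ are {\it neighbours\/} if $\Sigma_{il}\ne0$. Let $\Delta\ge2$ be an upper bound for the number of neighbours of a mode. We will use the following result.

\begin{theorem}[{\cite[Lemma~3.3]{BL}}]\label{bl}
There is an absolute constant $C_0$ with the following property. Let $W$ be a real symmetric matrix with zero diagonal whose rows have $\ell^1$-norm at most $\Delta$, and let $0<\alpha\le\Delta$. If $|1_A^TW1_B|\le\alpha\sqrt{|A||B|}$ for all index sets $A,B$, then $\|W\|\le C_0\alpha(1+\log(\Delta/\alpha))$.
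\end{theorem}

Put $\omega:=\log_2(\Delta/\delta)\ge1$ and $\alpha:=c_0\delta/\omega$. Here $c_0\in(0,1)$ is an absolute constant with $C_0c_0(3+\log(1/c_0))\le1/32$, so that
\begin{equation}\label{alpha}
C_0\alpha\big(1+\log(\Delta/\alpha)\big)\le\delta/32.
\end{equation}
We further set
\begin{equation}\label{par}
\Lambda:=6\log_2\Delta,\quad q:=\frac1{100\Lambda},\quad \tau:=\frac{q\alpha}2,\quad \rho:=\frac{q\alpha^2}{1600},\quad R:=\frac{100}{\tau^2\rho}.
\end{equation}
Note that $R\ge\max(4096,\,2/\tau^2,\,1/\delta)$ and $R\le C_1\omega^7\delta^{-4}$, where $C_1$ is absolute.

Let $H:=\Sigma/\sigma$. Neighbours $i,l$ are {\it strongly coupled\/} if $\|H_{il}\|_{\rm HS}>\tau$. Since $\sum_l\|H_{il}\|_{\rm HS}^2\le2$, a mode is strongly coupled to at most $2/\tau^2\le R$ others, and the norms of the corresponding blocks add up to at most $2/\tau$.

Let $W$ be obtained from $H$ by deleting the diagonal blocks and the blocks of all strongly coupled pairs. By the Schur test,
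\begin{equation}\label{wnorm}
\|W\|\le2+2/\tau\le4/\tau.
\end{equation}
The entries of $W$ have modulus at most $\tau$, and its rows have $\ell^1$-norm at most $\sqrt{2\Delta}\le\Delta$.

Join two coordinates if their modes have a common neighbour. The resulting graph has degrees at most $2\Delta^2\le\Delta^3$. We call its nonempty connected vertex sets {\it linked}. For $v\in\R^{2m}$ and a mode $i$, we write $v_i\in\R^2$ for the corresponding block.

A set $E$ of modes is called an {\it obstruction\/} if there is a linked set $F$ such that
\begin{equation}\label{obs}
|E|\ge\Lambda|F|\qquad\text{and}\qquad |(W1_F)_i|^2\ge\rho\,\frac{|F|}{|E|}\quad\text{for all }i\in E.
\end{equation}
In particular, an obstruction has at least $\Lambda$ elements.

\begin{proposition}\label{count}
Each mode belongs to at most $R^k$ obstructions of size $k$. They can be listed in time $R^km^{O(1)}$.
\end{proposition}

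\begin{proof}
If $i\in E$, then $F$ contains one of the at most $2\Delta\le\Delta^2$ coordinates of the neighbours of $i$. A linked set of size $f$ is the vertex set of a walk of length $2(f-1)$ starting at any one of its elements. So the number of choices for $F$ is at most
$$\sum_{1\le f\le k/\Lambda}\Delta^{6f-4}\le\Delta^{6k/\Lambda}=2^k.$$
Given $F$, estimate \eqref{wnorm} shows that at most $16k/(\tau^2\rho)$ modes satisfy the second inequality in \eqref{obs}. They have at most $(16e/(\tau^2\rho))^k$ subsets of size $k$. Since $32e<100$, the bound follows. The same argument lists the obstructions.
\end{proof}

\begin{proposition}\label{small}
If a set $Y$ of modes contains no obstruction, then $\|W_Y\|\le\delta/32$.
\end{proposition}

\begin{proof}
Assume that $\|W_Y\|>\delta/32$. Choose nonempty sets $A,B$ of coordinates of $Y$ that maximize $|1_A^TW1_B|/\sqrt{|A||B|}$. By Theorem~\ref{bl} and \eqref{alpha}, the maximum $\alpha'$ exceeds $\alpha$. By symmetry, we may assume that $a:=|A|\ge b:=|B|$. Since \eqref{obs} does not depend on the sign of $W$, we may also assume that $1_A^TW1_B>0$. Comparing $A$ with $A\setminus\{x\}$, we get
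$$(W1_B)_x\ge\alpha'\sqrt b\,\big(\sqrt a-\sqrt{a-1}\big)\ge\beta:=\frac\alpha2\sqrt{\frac ba},\qquad x\in A.$$

Put $p:=\min(1,qa/b)\ge q$. Let $B_0$ contain each element of $B$ independently with probability $p$. We claim that
\begin{equation}\label{pz}
\mathbb P\big(|(W1_{B_0})_x|\ge p\beta/2\big)>1/50,\qquad x\in A.
\end{equation}
This is clear if $p=1$. If $p<1$, the variable $X=(W1_{B_0})_x$ has mean $\mu\ge p\beta=\tau\sqrt{a/b}\ge\tau$. Let $v$ be its variance. As $X-\mu$ is a sum of independent centred variables bounded by $\tau$, we have $\E(X-\mu)^4\le3v^2+\tau^2v$. Hence
$$\E X^4\le8(\mu^4+3v^2+\mu^2v)\le24(\E X^2)^2.$$
The Paley--Zygmund inequality gives $\mathbb P(X^2\ge\frac14\E X^2)\ge3/128$, which proves \eqref{pz}.

Let $E_0:=\{i\in Y:|(W1_{B_0})_i|\ge p\beta/2\}$. Each mode has two coordinates, so $\E|E_0|>a/100$, while $\E|B_0|=pb$. We can therefore fix $B_0$ for which
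$$|E_0|>\kappa|B_0|,\qquad\text{where }\kappa:=\frac a{100pb}\ge\frac1{100q}=\Lambda.$$

Split $B_0$ into maximal linked sets $F$. For $i\in E_0$, the elements of $B_0$ that belong to neighbours of $i$ form a nonempty linked set. They lie in a single $F$, and for this $F$ we have $(W1_F)_i=(W1_{B_0})_i$. This partitions $E_0$ into sets $E_F$, and some $F$ satisfies $|E_F|>\kappa|F|$. For $i\in E_F$,
$$|(W1_F)_i|^2\ge\frac{p^2\alpha^2b}{16a}=\frac{p\alpha^2}{1600\kappa}\ge\rho\,\frac{|F|}{|E_F|}.$$
Thus $E_F\subset Y$ is an obstruction.
\end{proof}

\section{Regular configurations}\label{s:reg}

Fix $\varepsilon\in(0,1)$ and let $s\ge0$ be the integer with
\begin{equation}\label{s}
R^s\le m/\varepsilon<R^{s+1}.
\end{equation}
Fix an ordering of the obstructions of size at most $s$.

Given counts $n_1,n_2,\dots$, let $T_j:=\{i\le j:n_i>0\}$. We define sets $Z_j\subset T_j$ recursively, starting with $Z_0=\varnothing$. If $T_j\setminus Z_{j-1}$ contains an obstruction of size at most $s$, we {\it select\/} the first one and add it to $Z_{j-1}$ to obtain $Z_j$. Otherwise $Z_j:=Z_{j-1}$. Put $Y_j:=T_j\setminus Z_j$.

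By induction, an obstruction selected at step $j$ contains $j$, and $Y_j$ contains no obstruction of size at most $s$. The selected obstructions are pairwise disjoint, and
\begin{equation}\label{Ychange}
\text{either }\ Y_j=Y_{j-1}\cup\{j\}\quad\text{or}\quad Y_j\subset Y_{j-1}.
\end{equation}

The {\it strong components\/} of a set of modes are its connected components under strong coupling. Let $\Gamma_j$ be the graph on $T_j$ in which two modes are joined if they are strongly coupled, or if they are neighbours and at least one of them is in $Z_j$, or if they belong to the same selected obstruction.

We call $(n_1,\dots,n_l)$ {\it regular\/} if the following conditions hold for all $j\le l$:
\begin{itemize}
\item[(R1)] $\|W_{Y_j}\|\le\delta/32$;
\item[(R2)] $n(K)\le s$ for each strong component $K$ of $T_j$;
\item[(R3)] $n(K\cap Z_j)\le s$ for each component $K$ of $\Gamma_j$.
\end{itemize}
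Regularity depends on the counts only, and not on the Gaussian field. By Proposition~\ref{count} and \eqref{s}, it can be checked in time polynomial in $m/\varepsilon$.

\begin{proposition}\label{typical}
If $\sigma\le1/(384R^2)$, then $P(n\text{ is not regular})\le\varepsilon$.
\end{proposition}

\begin{proof}
Call a set $S$ of modes a {\it skeleton\/} if it carries a rooted spanning tree whose edges are marked {\it strong}, {\it long\/} or {\it inner}, subject to the following rules.
\begin{itemize}
\item Strong edges join strongly coupled modes, and long edges join neighbours.
\item The inner edges form $h\ge0$ vertex-disjoint stars. Each star consists of a centre and some of its children, and its vertex set is an obstruction. No strong edge meets a star.
\item There are at most $2h$ long edges.
\end{itemize}

We first count the skeletons of size $k$. There are at most $4^k$ rooted plane trees, $3^k$ markings, and $m$ choices for the root. We label the remaining vertices from the root downwards. A strong edge allows at most $R$ choices. By Proposition~\ref{count}, a star with $k'$ vertices and a known centre allows at most $R^{k'}$ choices, its leaves being listed in increasing order. Together these contribute at most $R^k$. Since $h\le k/\Lambda$, the long edges contribute at most $\Delta^{2k/\Lambda}\le2^k$. Hence there are at most $m(24R)^k$ skeletons of size $k$.

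Next we show that, if $n$ is not regular, there is a skeleton $S\subset T_m$ with $n(S)>s$. If (R1) fails, then $Y_j$ contains an obstruction by Proposition~\ref{small}. Its size exceeds $s$, and it is a skeleton consisting of one star. If (R2) fails, the strong component in question is a skeleton with $h=0$.

Suppose that (R3) fails for a component $K$. Then $K\cap Z_j$ is a disjoint union of $h\ge1$ selected obstructions. Contract each of them to one vertex, take a minimal subtree containing all contracted vertices, and root it at one of them. All its leaves are contracted vertices. Mark an edge long if it meets a contracted vertex. Every other edge joins two strongly coupled modes of $Y_j$, and we mark it strong.

Fewer than $h$ edges have a contracted lower end. From any other long edge, continue downwards until the first contracted vertex is reached. Distinct edges lead to distinct vertices in this way, so there are at most $2h$ long edges in total. Finally, expand each contracted vertex into a star, centred at the endpoint of the edge coming from its parent (or at any point, for the root). This gives a skeleton $S$ with $K\cap Z_j\subset S\subset T_j$.

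If $S\subset T_m$, $|S|=k$ and $n(S)>s$, then $n(S)\ge\ell_k:=\max(k,s+1)$. By Lemma~\ref{tail} and \eqref{s},
\begin{align*}
P(n\text{ is not regular})&\le m\sum_{k\ge1}(24R)^k(8\sigma)^{\ell_k}\\
&\le m\sum_{k\ge1}2^{-k}(384R\sigma)^{\ell_k}\le mR^{-s-1}<\varepsilon.\qedhere
\end{align*}
\end{proof}

\section{Construction of the sampler}\label{s:sampler}

Let $n\in\mathbb N_0^j$. For $Y\subset T_j$, we define
\begin{equation}\label{canon}
C_j(Y):=\gamma I_{T_j}+\sigma W_Y+(\Sigma^{(j)}-\Sigma)_{T_j}.
\end{equation}
If $\|W_Y\|\le\delta/32$, then by \eqref{standing} and \eqref{close} each of the last two terms has norm at most $\gamma/2$. In this case,
\begin{equation}\label{adm}
0\le C_j(Y)\le2\gamma I.
\end{equation}
The part of the covariance that is not represented by the field is
\begin{equation}\label{Q}
Q:=\big(\Sigma^{(j)}-C_j(Y)\big)_{T_j}=\Sigma_{T_j}-\gamma I_{T_j}-\sigma W_Y.
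\end{equation}

\begin{lemma}\label{eval}
Let $n\in\mathbb N_0^j$ be regular, let $Y_j\setminus\{j\}\subset Y\subset T_j$, and let $\|W_Y\|\le\delta/32$. Let $0\le C\le4\gamma I$, and let $V$ be a subspace of dimension at most $6$ that contains the range of $C-C_j(Y)$. Then, for any $y$, the polynomial $V\ni u\mapsto p_j^C(n,y+u)$ can be computed in time polynomial in $m/\varepsilon$.
\end{lemma}

\begin{proof}
We first compute a single value $p_j^{C_j(Y)}(n,y)$. With $Q$ as in \eqref{Q}, it equals $z_j\,n!$ times the coefficient of $w^nv^n$ in
\begin{multline*}
\exp\Big(\sum_i(y_iw_i+\bar y_iv_i)+\sum_{i,l}N(Q)_{il}w_iv_l\\
+\frac12\sum_{i,l}\big(M(Q)_{il}w_iw_l+\overline{M(Q)_{il}}\,v_iv_l\big)\Big),
\end{multline*}
where $i,l\in T_j$. This expression is a product of one factor for each mode and one factor for each pair $i\ne l$ with $Q_{il}\ne0$. If $i,l\ne j$, such a pair is an edge of $\Gamma_j$. If moreover $i,l\in Y_j$, then $i$ and $l$ are strongly coupled.

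We discard all powers of $w_i$ and $v_i$ above $n_i$, and extract the coefficient in three stages.
\begin{itemize}
\item[(a)] For each strong component $K'$ of $Y_j\setminus\{j\}$, multiply the factors that involve $K'$ and extract the required coefficient in the variables of $K'$. The only other variables that occur are those of $j$ and of $K\cap Z_j$, where $K$ is the component of $\Gamma_j$ containing $K'$.
\item[(b)] For each component $K$ of $\Gamma_j$, multiply its results from (a) and the unused factors that involve $(K\cap Z_j)\setminus\{j\}$. Extract the coefficient in the variables of this set.
\item[(c)] Multiply what remains and, if $j\in T_j$, extract the coefficient in $w_j,v_j$.
\end{itemize}
By (R2) and (R3), the modes present in any one product carry at most $3s$ photons. Each truncated polynomial thus has at most $\prod(n_i+1)^2\le4^{3s}$ coefficients, and a multiplication involves at most $4096^s\le m/\varepsilon$ pairs of coefficients. The number of multiplications is polynomial in $m$ and $s$.

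The polynomial $u\mapsto p_j^{C_j(Y)}(n,y+u)$ on $V$ has degree at most $2ms$ and at most $6$ variables, so we find it by interpolation. The operator $\exp(\mathcal L_{C_j(Y)-C})$ differentiates only along $V$. Applying it gives the required polynomial.
\end{proof}

\begin{lemma}\label{draw}
Let $f>0$ be a polynomial of degree at most $2\ell$ in at most $6$ variables, and let $\varphi$ be the standard Gaussian density. The density proportional to $f\varphi$ can be sampled exactly in time polynomial in $\ell$.
\end{lemma}

\begin{proof}
Marginal and conditional densities have the same form, so it suffices to treat one variable. Normalize $f$ so that $\int f\varphi=1$. As $f$ is a sum of squares, the Cauchy inequality gives $f\le\sum_{k\le\ell}h_k^2$, where $h_k$ are the orthonormal Hermite polynomials. Put $t=\ell/(\ell+1)$. By Mehler's formula,
$$f\varphi\le e\sum_{k\ge0}t^kh_k^2\,\varphi=e(\ell+1)\varphi_{2\ell+1},$$
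where $\varphi_{2\ell+1}$ is the centred Gaussian density with variance $2\ell+1$. So rejection sampling takes $e(\ell+1)$ trials on average.
\end{proof}

\begin{theorem}\label{main}
There exist an absolute constant $c>0$ and a randomized classical algorithm with the following property. Let $\Sigma$ be the normal covariance of a mean-zero quasi-free state on $m$ modes, in which each mode has at most $\Delta$ neighbours, $\Delta\ge2$. Assume that, for some $\delta\in(0,1]$ and $\sigma>0$,
\begin{equation}\label{hyp}
\|\Sigma\|\le\sigma,\qquad N(\Sigma)\ge\delta\sigma I,\qquad \sigma\le\frac{c\,\delta^8}{(\log_2(\Delta/\delta))^{14}}.
\end{equation}
Given these data and $\varepsilon\in(0,1)$, the algorithm either returns some $n\in\mathbb N_0^m$ or declares a failure. Each $n$ is returned with probability $P(n)$ or $0$, and the probability of a failure is at most $\varepsilon$. In particular, the output is within total variation distance $\varepsilon$ of $P$. The running time is bounded by an absolute polynomial in $m/\varepsilon$.
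\end{theorem}

\begin{proof}
Take $c=1/(384C_1^2)$. Then $\sigma\le1/(384R^2)$, and \eqref{standing} holds because $R\ge1/\delta$.

After step $j$, unless it has failed, the algorithm holds a regular $n\in\mathbb N_0^j$ and a vector $y$. We maintain the following property:
\begin{itemize}
\item[$(*)$] each regular $n\in\mathbb N_0^j$ is reached with probability $P_j(n)$, and, given $n$, the vector $y$ has the law $\pi_{j,n}^{C_j(Y_j)}$.
\end{itemize}
For $j=0$, we take the empty sequence and $y=0$. Let $n\in\mathbb N_0^{j-1}$ and $y$ be the result of step $j-1$, and put $C:=C_{j-1}(Y_{j-1})$.

{\it Drawing the next count.} Consider those $k$ for which $(n,k)$ is regular. By (R2), they satisfy $k\le s$. For each of them, the matrix $C_j(Y_{j-1})-C$ is the sum of $(\Sigma^{(j)}-\Sigma^{(j-1)})_{T_{j-1}}$ and a matrix supported on the rows and columns of mode $j$. By \eqref{close}, its rank is at most $6$. Also, $Y_j\setminus\{j\}\subset Y_{j-1}$ by \eqref{Ychange}. Hence Lemma~\ref{eval} computes the ratios \eqref{ratio}.

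We choose each such $k$ with probability \eqref{ratio}, and declare a failure with the remaining probability. By Proposition~\ref{extend}, a regular $(n,k)$ is reached with probability $P_j(n,k)$, and then $y$ has the law $\pi_{j,(n,k)}^C$.

{\it Updating the field.} We apply Proposition~\ref{change} to pass from $C$ to $C_j(Y_{j-1})$. We then pass from $Y_{j-1}$ to $Y_j$ by adding the mode $j$, or by removing modes one at a time, see \eqref{Ychange}. At each of these changes we apply Proposition~\ref{change} to the corresponding matrices $C_j(Y)$.

Each set $Y$ that occurs contains $Y_j\setminus\{j\}$ and is contained in $Y_{j-1}$ or in $Y_j$. By (R1), it satisfies $\|W_Y\|\le\delta/32$, so \eqref{adm} holds. Consecutive matrices differ by a matrix of rank at most $6$. In Proposition~\ref{change}, the matrix $C'$ is always of the form $C_j(Y)$, and the range of $C''-C'$ lies in $V$. So part (i) is carried out by Lemmas~\ref{eval} and~\ref{draw}, while part (ii) is a draw of a Gaussian vector. This restores $(*)$.

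There are $m$ steps, each with at most $m+1$ changes of covariance, so the running time is as stated. By $(*)$ with $j=m$, the algorithm returns each regular $n$ with probability $P(n)$ and returns no other $n$. Proposition~\ref{typical} bounds the probability of a failure.
\end{proof}

\section{Application of Theorem~\ref{main} to lossy Gaussian boson sampling}\label{s:app}

For the state \eqref{model}, formula \eqref{norms} shows that the first two conditions in \eqref{hyp} hold with
\begin{equation}\label{sd}
\sigma=\frac\eta2\,e^{r_+}\sinh r_+,\qquad \delta=\frac{2\sinh^2r_-}{e^{r_+}\sinh r_+}<1.
\end{equation}
Note that $\delta$ depends on neither $\eta$ nor $U$.

\begin{theorem}\label{gbs}
Let $0<r_-\le r_+$ and $0<\lambda<1$. There exist $c'=c'(r_-,r_+)>0$ and $d_0=d_0(\lambda,r_-,r_+)$ with the following property. For all $m\ge2$ and $\varepsilon\in(0,1)$, the photon counts of the state \eqref{model} can be sampled to total variation error $\varepsilon$, in time bounded by an absolute polynomial in $m/\varepsilon$, in each of the following cases:
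\begin{itemize}
\item[(i)] $U$ has depth $d\ge d_0$ and $\eta\le\lambda^d$;
\item[(ii)] $U$ has depth $d\ge1$ and $\eta\le c'd^{-14}$;
\item[(iii)] $U$ is arbitrary and $\eta\le c'(\log_2m)^{-14}$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{sd}, the last condition in \eqref{hyp} holds if $\eta\le c''(\log_2\Delta)^{-14}$, where $c''>0$ depends only on $r_\pm$. Put $c':=2^{-14}c''$. Taking $\Delta=m$ gives (iii).

If $U$ has depth $d$, then each of its rows and columns has at most $2^d$ nonzero entries. By \eqref{model}, two modes can be neighbours only if the supports of the corresponding rows of $U$ intersect. So we may take $\Delta=4^d$, which gives (ii). For (i), choose $d_0$ so that $\lambda^d\le c'd^{-14}$ for all $d\ge d_0$.
\end{proof}

For a Haar-random interferometer no exceptional sets are needed, and the error is much smaller.

\begin{proposition}\label{haar}
There exist $\eta_0,c_1>0$, depending only on $r_\pm$, with the following property. Let $\eta\le\eta_0$ and let $U$ be Haar-distributed. With probability at least $1-2e^{-c_1m}$ over $U$, the photon counts of the state \eqref{model} can be sampled to total variation error $e^{-m}$ in time polynomial in $m$.
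\end{proposition}

\begin{proof}
We have $H=OH_0O^T$, where $O$ is the real form of $U$ and $H_0$ is a fixed matrix of norm at most one. Redefine $W:=H-(\operatorname{tr}H_0/2m)I$. For a unit vector $x\in\R^{2m}$, the vector $O^Tx$ is uniform on the sphere. By L\'evy's concentration inequality,
$$\mathbb P(|x^TWx|>\delta/64)\le2e^{-2c_1m}$$
for some $c_1=c_1(\delta)>0$.

For each set of $\lfloor\beta m\rfloor$ modes, take a $\frac14$-net in the unit sphere of the corresponding coordinate subspace. The nets can be chosen to have at most $(81e/\beta)^{\beta m}$ points in total, which is at most $e^{c_1m}$ for a small $\beta=\beta(\delta)>0$. So, with the stated probability, $\|W_T\|\le\delta/32$ whenever $|T|\le\beta m$.

Now call $n$ regular if $\sum_in_i\le\beta m$, and run the algorithm of Theorem~\ref{main} with this $W$ and with $Y_j=T_j$. For small $\eta_0$, conditions \eqref{standing} and \eqref{adm} hold. The matrix \eqref{Q} is a multiple of $I_{T_j}$, apart from the rows and columns of mode $j$. Hence the computation in Lemma~\ref{eval} involves only two modes at a time and takes time polynomial in $m$. By Lemma~\ref{tail}, the probability of a failure is at most $2^m(4\sigma)^{\beta m}$, which is at most $e^{-m}$ if $\eta_0$ is small enough.
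\end{proof}

\begin{remark}
Our results have the following limits. The lower bound on $N(\Sigma)$ requires that every input be squeezed by an amount bounded away from zero, or else carry some thermal noise. Vacuum and single-photon inputs are not covered. The constants have not been optimized and say nothing about present experiments. Finally, we do not know whether the logarithm in Theorem~\ref{gbs}\,(iii) can be removed, that is, whether one fixed transmission suffices for all interferometers of all depths.
\end{remark}

\end{document}
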